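\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{assN}{Assumption (N)}
\newtheorem*{assS}{Assumption (S)}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\toP}{\stackrel{\Prob}{\to}}

\title{Bayesian Inference on Volatility with Jumps and Microstructure Noise:\\
A Short Proof of the Bernstein--von Mises Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The volatility of an asset must be estimated from prices that jump and are recorded with error. Wang, Figueroa-L\'opez and Kuffner proposed a posterior that ignores the jumps on purpose and is then shifted and tempered, and they established a Bernstein--von Mises theorem for it. We give a short proof of that theorem. Since the normal approximation is centered at the maximum likelihood estimator, it is enough to know the sign of the score and the leading term of its derivative. Both come from one law of large numbers, which follows from a first-moment bound for a quadratic form and the positivity of its terms. The proof needs no assumption on the activity or the moments of the jumps, and it shows that the maximum likelihood estimator is asymptotically unique. It applies unchanged to It\^o semimartingales observed with noise.
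\end{abstract}

\textit{MSC 2010 subject classifications}: Primary 62M09; secondary 62F15.

\textit{Keywords and phrases}: Bernstein--von Mises theorem, Gibbs posterior, Laplace's method, L\'evy process, microstructure noise.

\section{Introduction}

Two features of high-frequency prices complicate inference on volatility. Prices jump, possibly infinitely often in a bounded interval, and the trading mechanism perturbs each recorded price. A basic model with both features takes the log-price and its observations to be
\begin{equation}\label{model}
X_t=\mu t+\sqrt{\theta^*}\,W_t+J_t,\qquad Y_{t_i}=X_{t_i}+\varepsilon_{t_i},
\end{equation}
where $W$ is a Wiener process, $J$ is an independent pure-jump L\'evy process, and $\varepsilon$ is the microstructure noise. The goal is inference on $\theta^*>0$ from $Y_{t_0},\dots,Y_{t_n}$, where $t_i=iT/n$ and $T$ is fixed.

On the frequentist side, Mancini \cite{Mancini} removed the jumps by thresholding, Jacod et al.\ \cite{JLMPV} removed the noise by pre-averaging, and Jing, Liu and Kong \cite{JLK} combined the two devices. Gloter and Jacod \cite{GJ} analyzed the Gaussian likelihood of a diffusion plus noise. Its maximizer is known to estimate the quadratic variation well beyond that model. Xiu \cite{Xiu} showed this for stochastic volatility, Clinet and Potiron \cite{CP} treated jumps of finite activity, and Da and Xiu \cite{DX} treated It\^o semimartingales with moving-average noise.

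On the Bayesian side, Martin, Ouyang and Domagni \cite{MOD} proposed to leave the jumps out of the likelihood and to correct the center and the spread of the resulting posterior. They proved a Bernstein--von Mises (BvM) theorem for finitely many jumps and no noise. Wang, Figueroa-L\'opez and Kuffner \cite{WFK} extended the method and the theorem to the model \eqref{model}. In the noisy case they assume that $J$ has Blumenthal--Getoor index below one and a finite sixteenth moment, and that the maximum likelihood estimator (MLE) is unique.

In this paper we prove the BvM theorems of \cite{WFK} by an elementary argument that needs none of these three assumptions. The argument also covers stochastic volatility in the presence of noise, a case left untreated in \cite[\S 8]{WFK}.

Several of the ingredients are borrowed. The passage from the likelihood to the posterior is the classical Laplace argument, as in Walker \cite{Walker} and, in deterministic form, Miller \cite[Theorem 4]{Miller}. The sine transform is that of \cite{GJ}. Averages of squared trigonometric coefficients of returns underlie the estimators of Kunitomo and Sato \cite{KS} and of Malliavin and Mancino \cite{MM}. Splitting the score into diagonal and off-diagonal parts is standard; see, e.g., \cite{CP}. Our grid argument is a multiplicative form of the usual proof of the Glivenko--Cantelli theorem, and the final shift is from \cite{MOD}. The contribution here is the reduction of the whole theorem to one bound on a relative error, Lemma \ref{lem:lln}, and the short proof of that bound.

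We state the assumptions in \S\ref{sec:setup} and compare the two proofs in \S\ref{sec:compare}. The deterministic BvM theorem is in \S\ref{sec:det}, and the misspecified posterior is defined in \S\ref{sec:mis}. The main results are in \S\ref{sec:bvm} and \S\ref{sec:correct}, their extension is in \S\ref{sec:ext}, and \S\ref{sec:concl} concludes. The Appendix contains the remaining proofs in full.

\section{Model setup}\label{sec:setup}

Let $X$ be a semimartingale on $(\Omega,\mathcal F,(\mathcal F_t),\Prob)$; in the model \eqref{model}, take the filtration generated by $X$. Write $\Delta_iX=X_{t_i}-X_{t_{i-1}}$ and
\[
\theta^\dag=T^{-1}[X]_T ,
\]
where $[X]$ is the quadratic variation. Under \eqref{model}, $\theta^\dag=\theta^*+T^{-1}[J]_T$. The only limit theorem for processes that we need is the basic fact \cite[Theorem I.4.47]{JS} that, for every semimartingale,
\begin{equation}\label{qv}
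\sum_{i=1}^n(\Delta_iX)^2\toP[X]_T .
\end{equation}
When noise is present we make two assumptions.

\begin{assN}
The variables $\varepsilon_{t_0},\dots,\varepsilon_{t_n}$ are i.i.d.\ $\mathcal N(0,\sigma_\varepsilon^2)$ with $\sigma_\varepsilon>0$, and are independent of $\mathcal F_T$.
\end{assN}

\begin{assS}
We have $\theta^\dag>0$ a.s. For every $\eta>0$ there is a constant $K$ such that, with probability at least $1-\eta$, $X$ coincides on $[0,T]$ with a process
\begin{equation}\label{bounded}
X_0+\int_0^t\mu_s\,ds+M_t,\qquad |\mu_s|\le K,\qquad \E[(M_t-M_s)^2\mid\mathcal F_s]\le K(t-s)\quad(s\le t),
\end{equation}
where $(\mu_s)$ is progressively measurable and $M$ is a martingale with $M_0=0$.
\end{assS}

\begin{remark}\label{rem:levy}
Every process $X$ of the form \eqref{model} satisfies (S). Indeed, $\theta^\dag\ge\theta^*>0$. Deleting the jumps larger than $L$ in absolute value leaves the path on $[0,T]$ unchanged with probability tending to one as $L\to\infty$. What remains is a L\'evy process with finite variance, which is of the form \eqref{bounded}.
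\end{remark}

\section{Comparison with the original proof}\label{sec:compare}

The proof in \cite{WFK} uses a variant of the misspecified BvM theorem of Kleijn and van der Vaart \cite{KV}. It therefore expands the likelihood around $\theta^\dag$, and has to show that the MLE is within $O_{\Prob}(n^{-1/4})$ of this random point. That takes a rate in \eqref{qv}, eighth moments for the estimated noise variance, and a fourth-order computation with sine coefficients in which $[J]_T$ appears in the denominators. Limit theorems from \cite{GJ,Xiu} are used as well.

Three observations make these steps unnecessary. First, the conclusion is centered at the MLE, so we may expand there, and consistency is then all we need. Second, at that level of precision the Brownian part and the jumps can be treated as a single martingale. Third, the random sums in the derivatives of the likelihood have nonnegative terms. A small relative change in each term thus makes a small relative change in the sum. This one fact gives uniformity in the parameter and disposes of the estimated noise variance.

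\section{A deterministic version of the BvM theorem}\label{sec:det}

We write $TV$ for the total variation distance.

\begin{thm}\label{thm:laplace}
Let $\theta_0>0$, $r_n\to\infty$ and $f_n\in C^2(0,\infty)$. Suppose that
\begin{enumerate}
\item[(i)] for each $\epsilon>0$ and all large $n$, $f_n'(\theta)$ has the same strict sign as $\theta_0-\theta$ whenever $|\theta-\theta_0|\ge\epsilon$;
\item[(ii)] $f_n''(\theta_n)/r_n\to-1$ for every sequence $\theta_n\to\theta_0$.
\end{enumerate}
Then, for large $n$, $f_n'$ has exactly one zero $m_n$, this zero maximizes $f_n$, and $m_n\to\theta_0$. If $q$ is a probability density on $(0,\infty)$ that is continuous and positive at $\theta_0$, then the law $\Pi_n$ with density proportional to $e^{f_n}q$ satisfies
\[
TV\big(\Pi_n,\ \mathcal N(m_n,1/r_n)\big)\to0 .
\]
\end{thm}

The proof is in Appendix \ref{app:laplace}. We apply the theorem outcome by outcome, using the \emph{subsequence principle}: a sequence converges in probability if and only if each subsequence has a further subsequence converging almost surely to the same limit. Random values of $\theta_0$ and $r_n$ then cause no difficulty.

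\section{The misspecified model}\label{sec:mis}

The working model of \cite{WFK} is $Y_{t_i}=\sqrt\theta\,W_{t_i}+\varepsilon_{t_i}$. Let $P_n$ be the symmetric orthogonal matrix with entries
\[
p_{ij}=\sqrt{\frac2{n+1}}\,\sin\frac{ij\pi}{n+1},\qquad 1\le i,j\le n,
\]
and put $R_j=\sum_ip_{ij}\Delta_iY$. The covariance matrix of $(\Delta_i\varepsilon)_i$ is $\sigma_\varepsilon^2$ times the tridiagonal matrix with rows $(-1,2,-1)$. Since
\[
2\sin ix-\sin(i-1)x-\sin(i+1)x=4\sin^2(x/2)\sin ix,
\]
the columns of $P_n$ are its eigenvectors, with eigenvalues $\sigma_\varepsilon^2a_j$, where $a_j=4\sin^2\frac{j\pi}{2(n+1)}$. Replacing $\sigma^2_\varepsilon$ by $\hat\sigma_\varepsilon^2=\frac1{2n}\sum_i(\Delta_iY)^2$ gives the misspecified log likelihood
\begin{equation}\label{lik}
\tilde l_n(\theta)=-\frac12\sum_{j=1}^n\left\{\log\big(\theta T/n+\hat\sigma_\varepsilon^2a_j\big)+\frac{R_j^2}{\theta T/n+\hat\sigma_\varepsilon^2a_j}\right\},\qquad\theta>0 .
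\end{equation}
In the model without noise one sets $\hat\sigma_\varepsilon^2=0$ instead. The MLE $\tilde\theta_n$ is any zero of $\tilde l_n'$, and is defined arbitrarily if there is none. Without noise it equals $T^{-1}\sum_i(\Delta_iX)^2$.

\section{Bernstein--von Mises theorems}\label{sec:bvm}

Let the prior have a probability density $q$ on $(0,\infty)$ that is almost surely continuous and positive at $\theta^\dag$. This holds for the priors of \cite{WFK}, which are continuous and positive on a half-line containing $\theta^*$. Let the temperatures $\kappa_n$ be random variables with $\kappa_n\toP\kappa^\dag$, where $\kappa^\dag\in(0,\infty)$ may be random. The Gibbs posterior is
\begin{equation}\label{post}
\Pi_n(A)=\frac{\int_Ae^{\tilde l_n(\theta)/\kappa_n}q(\theta)\,d\theta}{\int_0^\infty e^{\tilde l_n(\theta)/\kappa_n}q(\theta)\,d\theta}.
\end{equation}
It is well defined when $\kappa_n>0$ and some $\Delta_iY$ is nonzero, an event whose probability tends to one.

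\begin{thm}\label{thm:nonoise}
Suppose that there is no noise and that $X$ is a semimartingale with $\theta^\dag>0$ a.s. Then $\tilde\theta_n\toP\theta^\dag$ and
\[
TV\Big(\Pi_n,\ \mathcal N\big(\tilde\theta_n,\ 2\kappa^\dag\theta^{\dag2}n^{-1}\big)\Big)\toP0 .
\]
\end{thm}

\begin{thm}\label{thm:noise}
Suppose that (N) and (S) hold. With probability tending to one, $\tilde l_n'$ has exactly one zero $\tilde\theta_n$ in $(0,\infty)$, and this zero maximizes $\tilde l_n$. Moreover, $\hat\sigma_\varepsilon^2\toP\sigma_\varepsilon^2$, $\tilde\theta_n\toP\theta^\dag$ and
\[
TV\Big(\Pi_n,\ \mathcal N\big(\tilde\theta_n,\ 8\kappa^\dag\theta^{\dag3/2}\sigma_\varepsilon(nT)^{-1/2}\big)\Big)\toP0 .
\]
\end{thm}

The proofs are in Appendices \ref{app:nonoise} and \ref{app:noise}. By Remark \ref{rem:levy}, these results contain Theorems 6.1 and 6.2 of \cite{WFK}.

\begin{remark}
The constants in \cite{WFK} are computed for $T=1$. As in \cite{MOD}, the power $1/\kappa_n$ in \eqref{post} is applied to the likelihood $e^{\tilde l_n}$. One may also restrict \eqref{post} to an open set containing $\theta^\dag$, such as the random parameter set of \cite{WFK}. This does not affect the conclusions, because such a set has posterior mass tending to one.
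\end{remark}

\section{Correcting for misspecification}\label{sec:correct}

Both theorems give the variance $\kappa^\dag V_{asy}n^{2\beta}$, where
\[
(\beta,V_{asy})=\big(-\tfrac12,\ 2\theta^{\dag2}\big)\ \text{without noise},\qquad
(\beta,V_{asy})=\big(-\tfrac14,\ 8\theta^{\dag3/2}\sigma_\varepsilon T^{-1/2}\big)\ \text{with noise}.
\]
Let $\hat V_{asy,n}$ be a consistent estimator of $V_{asy}$. For instance, substitute $\tilde\theta_n$ for $\theta^\dag$ and $\hat\sigma_\varepsilon$ for $\sigma_\varepsilon$; the consistency of these two does not involve $\kappa_n$. Let $\hat\theta_n$ be an estimator of $\theta^*$, and let $\hat V_n$ estimate its asymptotic variance. The adjusted posterior $\widetilde\Pi_n$ is the image of $\Pi_n$, with $\kappa_n=\hat V_n/\hat V_{asy,n}$, under the shift $\theta\mapsto\theta-\tilde\theta_n+\hat\theta_n$. The next result contains Theorem 7.1 of \cite{WFK}.

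\begin{thm}\label{thm:adj}
Assume the setting of Theorem \ref{thm:nonoise} or of Theorem \ref{thm:noise}. If $\hat V_n\toP V$, where $V\in(0,\infty)$ may be random, then
\[
TV\Big(\widetilde\Pi_n,\ \mathcal N\big(\hat\theta_n,\ Vn^{2\beta}\big)\Big)\toP0 .
\]
\end{thm}

\begin{proof}
We have $\kappa_n\toP\kappa^\dag=V/V_{asy}$, so $TV(\Pi_n,\mathcal N(\tilde\theta_n,Vn^{2\beta}))\toP0$. Shifting both measures by $\hat\theta_n-\tilde\theta_n$ preserves their distance.
\end{proof}

If also $n^{-\beta}(\hat\theta_n-\theta^*)/\sqrt V$ converges in law to $\mathcal N(0,1)$, then $\widetilde\Pi_n((-\infty,\theta^*])$ is asymptotically uniform on $[0,1]$. Equal-tailed credible intervals then have their nominal coverage in the limit. The continuous mapping theorem gives the following special case of Theorem \ref{thm:adj}.

\begin{cor}\label{cor:plug}
Suppose that $\hat\theta_n\toP\theta^*$ and $V=\mathcal V(\theta^*,\sigma_\varepsilon^2)>0$ for a continuous function $\mathcal V$, with $\sigma_\varepsilon=0$ if there is no noise. Then the conclusion of Theorem \ref{thm:adj} holds with $\hat V_n=\mathcal V(\hat\theta_n,\hat\sigma_\varepsilon^2)$.
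\end{cor}

Corollaries 7.2 and 7.3 of \cite{WFK} are two instances. Without noise, $\hat\theta_n$ is the threshold estimator of \cite{Mancini} and $\mathcal V=2\theta^{*2}$, so that $\kappa_n=(\hat\theta_n/\tilde\theta_n)^2$. With noise, $\hat\theta_n$ is the pre-averaged threshold estimator of \cite{JLK}, $\mathcal V$ is a quadratic polynomial in $(\theta^*,\sigma_\varepsilon^2)$, and $\hat V_n$ is its plug-in estimate. As in \cite{WFK}, the consistency of these two estimators is taken from the papers that introduced them. It plays no part in the proofs of our theorems.

\section{Extension to more general semimartingales}\label{sec:ext}

Theorem \ref{thm:nonoise} already covers the noiseless models of \cite[\S 8]{WFK}. Now let $X$ be an It\^o semimartingale with $[X]_T>0$ a.s. Denote its drift by $\mu_t$ (with truncation at $1$), its spot variance by $c_t$ and its jump compensator by $\nu_t(dx)\,dt$. Suppose that
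\[
|\mu_t|+c_t+\int(x^2\wedge1)\,\nu_t(dx)
\]
is locally bounded. Then (S) holds by the usual localization \cite[\S 4.4.1]{JP}. Namely, for $L\ge1$, stop $X$ at a time up to which this quantity is at most $L$, and delete the jumps larger than $L$ in absolute value. The resulting process satisfies \eqref{bounded} with $K=2L^3$. The stopping times can be chosen so that it agrees with $X$ on $[0,T]$ with probability tending to one as $L\to\infty$.

Hence Theorems \ref{thm:noise} and \ref{thm:adj} hold under (N) for stochastic volatility, with leverage and with jumps of any activity. In this case $T\theta^\dag$ is the sum of $\int_0^Tc_t\,dt$ and the squared jumps.

\section{Conclusion}\label{sec:concl}

The asymptotic normality of the purposely misspecified posterior follows from a law of large numbers and Laplace's method. Conditions on the activity of the jumps matter only for the external estimator $\hat\theta_n$, and hence for frequentist coverage. The $n^{-1/4}$ rate of the MLE, an intermediate result in \cite{WFK}, is neither needed nor proved here.

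\appendix

\section{Proof of Theorem \ref{thm:laplace}}\label{app:laplace}

By (ii), there is an $a\in(0,\theta_0/2)$ such that $f_n''\le-r_n/2$ on $[\theta_0-2a,\theta_0+2a]$ for all large $n$; otherwise some sequence $\theta_n\to\theta_0$ would violate (ii). Decrease $a$ so that $q$ is bounded on this interval. By (i), for large $n$, $f_n'$ is positive on $(0,\theta_0-a]$ and negative on $[\theta_0+a,\infty)$, and it is strictly decreasing in between. So it has a single zero $m_n$, with $f_n$ increasing before $m_n$ and decreasing after it. By (i) again, $m_n\to\theta_0$. Taylor's formula for $|t|\le a$, and monotonicity for $|t|>a$, give
\begin{equation}\label{envelope}
f_n(m_n+t)-f_n(m_n)\le-\tfrac14r_n\min(t^2,a^2),\qquad t>-m_n .
\end{equation}
Under $\Pi_n$, the density of $h=\sqrt{r_n}(\theta-m_n)$ is proportional to
\[
g_n(h)=\exp\big\{f_n(m_n+h/\sqrt{r_n})-f_n(m_n)\big\}\,q(m_n+h/\sqrt{r_n}),
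\]
taken to be zero when $m_n+h/\sqrt{r_n}\le0$. By Taylor's formula and (ii), $g_n(h)\to q(\theta_0)e^{-h^2/2}$ for each $h$. By \eqref{envelope}, $g_n(h)$ is at most a constant times $e^{-h^2/4}$ for $|h|\le a\sqrt{r_n}$. Since $\int q=1$, the integral of $g_n$ over the remaining $h$ is at most $\sqrt{r_n}\,e^{-r_na^2/4}\to0$. By dominated convergence, $g_n\to q(\theta_0)e^{-h^2/2}$ in $L^1$. Normalizing gives the result. \qed

\section{Proof of Theorem \ref{thm:nonoise}}\label{app:nonoise}

By \eqref{qv}, $\tilde\theta_n\toP\theta^\dag$. By the subsequence principle, we may fix an outcome for which $\tilde\theta_n\to\theta^\dag$ and $\kappa_n\to\kappa^\dag$. Since $P_n$ is orthogonal,
\[
\tilde l_n'(\theta)=\frac{n(\tilde\theta_n-\theta)}{2\theta^2},\qquad
\tilde l_n''(\theta)=\frac{n(\theta-2\tilde\theta_n)}{2\theta^3}.
\]
So Theorem \ref{thm:laplace} applies with $f_n=\tilde l_n/\kappa_n$, $\theta_0=\theta^\dag$ and $r_n=n/(2\kappa^\dag\theta^{\dag2})$. \qed

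\section{Proof of Theorem \ref{thm:noise}}\label{app:noise}

Replacing $X_t$ by $T^{-1/2}X_{tT}$ and $\varepsilon$ by $T^{-1/2}\varepsilon$ preserves $\theta^\dag$, divides $\sigma_\varepsilon$ by $\sqrt T$, and adds a constant to $\tilde l_n$. We may therefore take $T=1$. Write $\|\cdot\|$ for the Euclidean norm. The positive constants $c,C$ may change from line to line and depend only on $\sigma_\varepsilon$ and $K$. Put
\[
S_j=nR_j^2,\qquad b_j=n\sigma_\varepsilon^2a_j,\qquad\hat b_j=n\hat\sigma_\varepsilon^2a_j .
\]
The sine is $1$-Lipschitz and lies between $2x/\pi$ and $x$ on $[0,\pi/2]$, so
\begin{equation}\label{b}
\big|\sqrt{b_j}-\sqrt{b_k}\big|\le C|j-k|/\sqrt n,\qquad cj^2/n\le b_j\le Cj^2/n .
\end{equation}
The vector $\Delta X=(\Delta_iX)_i$ has norm $O_{\Prob}(1)$ by \eqref{qv}. The law of large numbers, applied to even and odd $i$ separately, gives $\|\Delta\varepsilon\|^2/(2n)\toP\sigma_\varepsilon^2$. By the triangle inequality,
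\begin{equation}\label{sigma}
\hat\sigma_\varepsilon^2\toP\sigma_\varepsilon^2 .
\end{equation}
Finally, define
\[
F_p(\theta)=\sum_{j=1}^n\frac{S_j}{(\theta+\hat b_j)^p},\qquad
G_p(\theta)=\sum_{j=1}^n\frac{\theta^\dag+\hat b_j}{(\theta+\hat b_j)^p},\qquad
H_p(\theta)=\sum_{j=1}^n\frac1{(\theta+\hat b_j)^p}.
\]
From the definitions and \eqref{lik},
\begin{equation}\label{deriv}
2\tilde l_n'=F_2-H_1,\qquad2\tilde l_n''=H_2-2F_3,\qquad G_p=H_{p-1}+(\theta^\dag-\theta)H_p .
\end{equation}

\subsection{Preliminary lemmas}

\begin{lem}\label{lem:moment}
Suppose that $X$ itself has the form \eqref{bounded}, and let $Q_n=\frac n{n+1}\sum_i(\Delta_iM)^2$. For every nonrandom $w\in\mathbb R^n$,
\[
\E\Big|\sum_jw_j(S_j-Q_n-b_j)\Big|\le C\Big(\sum_jw_j^2(1+b_j)^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Put $\xi_i=\Delta_iM$. Write $\sqrt nR_j=U_j+D_j+Z_j$, where the vectors $U$, $D$ and $Z$ are obtained by applying $\sqrt nP_n$ to the increments of the martingale, the drift and the noise. Then $\E U_j^2\le K$ and $\|D\|\le K$. By \S\ref{sec:mis}, the $Z_j$ are independent $\mathcal N(0,b_j)$ variables, independent of $\mathcal F_1$. We have
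\[
S_j-Q_n-b_j=\big[U_j^2-Q_n\big]+\big[D_j(2U_j+D_j)\big]+\big[2(U_j+D_j)Z_j+Z_j^2-b_j\big],
\]
and we bound the weighted sum of each bracket.

Given $\mathcal F_1$, the third brackets are independent and centered, with variances $4(U_j+D_j)^2b_j+2b_j^2$. Their weighted sum thus has second moment at most $C\sum_jw_j^2(1+b_j)^2$.

By Cauchy--Schwarz, the weighted sum of the second brackets is at most $K(\sum_jw_j^2(2U_j+D_j)^2)^{1/2}$ in absolute value. Its second moment is therefore at most $C\|w\|^2$.

For the first brackets, let $A=P_n\operatorname{diag}(w)P_n$. Then $\sum_{i,k}A_{ik}^2=\|w\|^2$, and the identity $2\sin^2x=1-\cos2x$ gives
\[
(n+1)A_{ii}=\sum_jw_j-\gamma_i,\qquad\text{where }\gamma_i=\sum_jw_j\cos\frac{2\pi ij}{n+1}.
\]
Since $\sum_jw_jU_j^2=n\sum_{i,k}A_{ik}\xi_i\xi_k$, it follows that
\[
\sum_jw_j(U_j^2-Q_n)=2n\sum_i\xi_i\sum_{k<i}A_{ik}\xi_k-\frac n{n+1}\sum_i\gamma_i\xi_i^2 .
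\]
The first term on the right is a sum of martingale differences. By \eqref{bounded}, its second moment is at most $4K^2\sum_{k<i}A_{ik}^2\le2K^2\|w\|^2$. Parseval's identity on $\mathbb Z/(n+1)\mathbb Z$ gives $\sum_i\gamma_i^2\le(n+1)\|w\|^2$. So the absolute value of the second term has expectation at most $\frac K{n+1}\sum_i|\gamma_i|\le K\|w\|$.
\end{proof}

\begin{lem}\label{lem:lln}
For $p=2,3$, we have $\displaystyle\sup_{\theta\ge n^{-1/2}}\big|F_p(\theta)/G_p(\theta)-1\big|\toP0$.
\end{lem}

\begin{proof}
\emph{No weight dominates.} For $\theta\ge n^{-1/2}$, put $w_j=(\theta+b_j)^{-p}$ and $v_j=w_j(1+b_j)$. If $|j-k|\le n^{1/4}$, then \eqref{b} gives $b_j\le2b_k+Cn^{-1/2}$, and the same with $j$ and $k$ exchanged. Hence $v_j\le Cv_k$. For each $j$ there are at least $n^{1/4}$ such indices $k$, so $\max_jv_j\le Cn^{-1/4}\sum_kv_k$. Therefore
\begin{equation}\label{flat}
\|v\|\le Cn^{-1/8}\sum_jv_j .
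\end{equation}

\emph{Convergence on a grid.} Let $\Gamma_n$ consist of the points $n^{-1/2}(1+n^{-1/16})^m$, $m=0,1,\dots$, that do not exceed $n^2$. There are $O(n^{1/16}\log n)$ of them. If $X$ has the form \eqref{bounded}, then Lemma \ref{lem:moment}, \eqref{flat} and $w_j\le v_j$ give
\[
\max_{\theta\in\Gamma_n}\frac{|\sum_jw_j(S_j-\theta^\dag-b_j)|}{\sum_jv_j}\le|Q_n-\theta^\dag|+O_{\Prob}\big(n^{-1/8}\cdot n^{1/16}\log n\big).
\]
The right side tends to zero in probability by \eqref{qv}, because $[M]_1=[X]_1$. Since $\eta$ in (S) is arbitrary, the left side tends to zero in probability for every $X$ satisfying (S). Now $\sum_jw_j(\theta^\dag+b_j)\ge\min(1,\theta^\dag)\sum_jv_j$, so
\[
\rho_n(\theta):=\frac{\sum_jS_j(1+b_j/\theta)^{-p}}{\sum_j(\theta^\dag+b_j)(1+b_j/\theta)^{-p}}
\qquad\text{satisfies}\qquad\max_{\theta\in\Gamma_n}|\rho_n(\theta)-1|\toP0 .
\]

\emph{Positivity.} For $\theta\ge n^{-1/2}$, let $\bar\theta$ be the largest grid point not exceeding $\theta$. Uniformly in $j$ and $\theta$,
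\[
\frac{1+\hat b_j/\theta}{1+b_j/\bar\theta}\toP1,\qquad\frac{\theta^\dag+\hat b_j}{\theta^\dag+b_j}\toP1 .
\]
The second limit follows from \eqref{sigma}. So does the first for $\theta\le n^2$, where $1\le\theta/\bar\theta\le1+n^{-1/16}$. For $\theta>n^2$ we have $\bar\theta\ge n^2/2$, and both $\hat b_j/\theta$ and $b_j/\bar\theta$ are $O_{\Prob}(1/n)$.

Thus each term of $\theta^pF_p(\theta)$ is $1+o_{\Prob}(1)$ times the corresponding term in the numerator of $\rho_n(\bar\theta)$. The same holds for $\theta^pG_p(\theta)$ and the denominator. All terms are nonnegative, so $F_p(\theta)/G_p(\theta)=(1+o_{\Prob}(1))\rho_n(\bar\theta)$ uniformly in $\theta$.
\end{proof}

\subsection{The likelihood function and the MLE}

By the subsequence principle, we may fix an outcome for which $\kappa_n\to\kappa^\dag$ and the limits in \eqref{sigma} and Lemma \ref{lem:lln} hold. The rest of the proof is deterministic. We check the two conditions of Theorem \ref{thm:laplace} for $f_n=\tilde l_n/\kappa_n$ and $\theta_0=\theta^\dag$. For large $n$, $\kappa_n>0$ and $cj^2/n\le\hat b_j\le Cj^2/n$.

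\medskip
\emph{Condition (i).} Let $\theta\ge n^{-1/2}$ and $m=\min(n,\lceil\sqrt{n\theta}\,\rceil)$. Since $\hat b_j\le C\theta$ for $j\le m$,
\begin{equation}\label{H}
H_2(\theta)\ge\frac{cm}{\theta^2},\qquad H_1(\theta)\le\frac m\theta+C\sum_{m<j\le n}\frac n{j^2}\le\frac{Cm}\theta .
\end{equation}
Here the sum is empty if $m=n$, and is at most $n/m\le m/\theta$ otherwise. Hence $H_1\le C\theta H_2$. By \eqref{deriv} and Lemma \ref{lem:lln},
\[
\frac{2\tilde l_n'(\theta)}{H_2(\theta)}=(1+o(1))(\theta^\dag-\theta)+o(1)\,\theta,\qquad\text{uniformly in }\theta\ge n^{-1/2}.
\]
The ratio $\theta/|\theta^\dag-\theta|$ is bounded on $\{\theta>0:|\theta-\theta^\dag|\ge\epsilon\}$. This gives the required sign for $\theta\ge n^{-1/2}$.

For $0<\theta<n^{-1/2}$, we use Lemma \ref{lem:lln}, the bound $G_2\ge\theta^\dag H_2$ and \eqref{H}. For large $n$ they give
\[
F_2(\theta)\ge F_2(n^{-1/2})\ge\tfrac12\theta^\dag H_2(n^{-1/2})\ge c\,\theta^\dag n^{5/4},
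\qquad\text{while}\qquad H_1(\theta)\le C\sum_j\frac n{j^2}\le Cn .
\]
So the score is positive there, and (i) holds.

\medskip
\emph{Condition (ii).} Let $\theta_n\to\theta^\dag$. Since $H_3(\theta)\le H_2(\theta)/\theta$, Lemma \ref{lem:lln} and \eqref{deriv} give $F_3(\theta_n)\sim H_2(\theta_n)$. Hence $\tilde l_n''(\theta_n)\sim-\frac12H_2(\theta_n)$. For $x>0$, the quantity $\hat b_{\lceil x\sqrt n\rceil}$ tends to $\pi^2\sigma_\varepsilon^2x^2$, and it is at least $cx^2$. By dominated convergence,
\[
\frac{H_2(\theta_n)}{\sqrt n}=\int_0^{\sqrt n}\frac{dx}{(\theta_n+\hat b_{\lceil x\sqrt n\rceil})^2}
\to\int_0^\infty\frac{dx}{(\theta^\dag+\pi^2\sigma_\varepsilon^2x^2)^2}=\frac1{4\sigma_\varepsilon\theta^{\dag3/2}} .
\]
Thus (ii) holds with $r_n=\sqrt n/(8\kappa^\dag\sigma_\varepsilon\theta^{\dag3/2})$. Theorem \ref{thm:laplace} now gives the uniqueness and consistency of $\tilde\theta_n$ and the normal approximation. \qed

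\end{document}
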